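\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem*{thmA}{Theorem~\ref{thm:main}}
\newtheorem*{thmB}{Theorem~\ref{thm:dimension}}
\newtheorem*{thmC}{Theorem~\ref{thm:twins}}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{rem}[subsection]{Remark}
\newtheorem{eg}[subsection]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\an}{\mathrm{an}}
\DeclareMathOperator{\Trop}{Trop}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\inn}{in}
\DeclareMathOperator{\LC}{LC}
\DeclareMathOperator{\relint}{relint}
\DeclareMathOperator{\dist}{dist}
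\newcommand{\ST}{S_{\Trop}}
\newcommand{\mT}{m_{\Trop}}
\newcommand{\Nbar}{\overline N{}_\R}

\title{Continuity of the section of tropicalization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14G22, 14T20}

\begin{document}

\begin{abstract}
Let $X$ be a closed subscheme of a toric variety over a complete non-Archimedean field. Gubler, Rabinoff and Werner defined a canonical section of the tropicalization map on the multiplicity-one locus, and proved that it is continuous when $X$ meets the torus orbits properly. We determine, with no hypothesis on $X$, the points at which this section is continuous and the sequences along which it converges. For a variety whose multiplicity-one locus is dense, continuity at a point amounts to one equality of dimensions in the tropicalization. In general no such tropical criterion exists: we construct two irreducible threefolds with the same tropicalization and the same multiplicities, only one of which has a continuous canonical section.
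\end{abstract}
\maketitle

\section{Introduction}

Let $K$ be a complete non-Archimedean field, possibly trivially valued, and let $X$ be a closed subscheme of a toric variety $Y_\Delta$ with dense torus $T$. The tropicalization map sends the Berkovich space $X^\an$ onto a subset $\Trop(X)$ of the Kajiwara--Payne space $\Nbar^\Delta$, which has one stratum $N_\R(\sigma)=N_\R/\langle\sigma\rangle$ for each torus orbit $O(\sigma)$. A continuous section of this map places a copy of $\Trop(X)$ inside $X^\an$. Such sections were studied for curves by Baker, Payne and Rabinoff \cite{BPR}, for Grassmannians of planes by Cueto, H\"abich and Werner \cite{CHW}, and for several varieties with torus actions by Draisma and Postinghel \cite{DP}.

A general construction is due to Gubler, Rabinoff and Werner \cite{GRW16,GRW}. The Shilov boundaries of the fibers of tropicalization form the \emph{tropical skeleton} $\ST(X)$, and above every point $\omega$ of tropical multiplicity one there is a distinguished point $s_X(\omega)\in\ST(X)$. The resulting map
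\[s_X\colon\Trop(X)_{\mT=1}\longrightarrow X^\an\]
is continuous on each stratum, but not always across strata. Their main theorem \cite[Theorem~8.15]{GRW} says that $s_X$ is continuous if $X\cap T$ is equidimensional and dense in $X$ and every non-empty $X\cap O(\sigma)$ has dimension $\dim X-\dim\sigma$. They derive it from polyhedral sufficient conditions \cite[Theorems~6.1, 8.12, 8.14]{GRW}, which Kutler \cite{Kut} later verified for hypertoric varieties. They also point out that their condition for the convergence of a sequence is not necessary \cite[Remark~6.2]{GRW}.

In this paper we give conditions which are necessary and sufficient, at each point and for each sequence, and which apply to every closed subscheme $X$. To state them, give each stratum of $\Trop(X)$ a polyhedral structure such that the initial degeneration $\inn_F(X)$ is constant on the relative interior of each cell $F$. Let $Q$ be a cell of multiplicity one and $F$ a face of $Q$, possibly $Q$ itself. Exactly one irreducible component $Z_{F,Q}$ of $\inn_F(X)$ of dimension $\dim\inn_Q(X)$ has all directions from $F$ into $Q$ in its tropicalization (Lemma~\ref{lem:component}). Now fix a point $\omega\in N_\R(\sigma)$ of multiplicity one and put $d(\omega)=\dim\inn_\omega(X)$. If $Q\subset N_\R(\tau)$ with $\tau\prec\sigma$, we call the face $F$ of $Q$ \emph{full} if the projection of $Z_{F,Q}$ to $O(\sigma)$ has dimension at least $d(\omega)$.

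\begin{thmA}
Let $X$ be any closed subscheme of $Y_\Delta$, and let $\omega$ be as above.
\begin{enumerate}
\item If $\omega_i\in\relint(Q)$ converges to $\omega$, then $s_X(\omega_i)\to s_X(\omega)$ if and only if the Euclidean distance from $\omega_i$ to the union of the full faces of $Q$ tends to zero.
\item The section $s_X$ is continuous at $\omega$ if and only if, for every such cell $Q$, each face $F$ with $\omega\in\relint(\overline F\cap N_\R(\sigma))$ is full.
\end{enumerate}
\end{thmA}

One would like to read the answer from $\Trop(X)$ and its multiplicities alone. This can be done if the multiplicity-one locus is dense. Let $\pi_\sigma\colon N_\R\to N_\R(\sigma)$ be the projection, and let $e(\omega)$ be the dimension near $\omega$ of the slice $\Trop(X\cap T)\cap\pi_\sigma^{-1}(\omega)$.

\begin{thmB}
Suppose that $X\cap T$ is equidimensional and dense in $X$, and let $\mT(\omega)=1$. Then $d(\omega)+e(\omega)\geq\dim X$, and equality implies that $s_X$ is continuous at $\omega$. If the points of multiplicity one are dense near $\omega$, then equality is also necessary.
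\end{thmB}

Since $e(\omega)\le\dim\sigma$, this contains \cite[Theorem~8.15]{GRW}. It also proves continuity at points where the finer criteria of \cite{GRW} do not apply (Example~\ref{eg:ray}). Without the density assumption, Theorem~\ref{thm:main} has no purely tropical substitute.

\begin{thmC}
There are irreducible threefolds $X^+,X^-\subset\Gm^3\times\A^6$ meeting the dense torus, with the same tropicalization and the same tropical multiplicity at every point, such that $s_{X^+}$ is continuous and $s_{X^-}$ is not.
\end{thmC}

This cannot happen for curves or surfaces (Corollary~\ref{cor:surfaces}).

The proofs use a numerical invariant of points, the rank, which we discuss in \S\ref{sec:rank}. The description of skeletons by this invariant comes from Ducros \cite{Duc} and Gubler--Jell--Rabinoff \cite[\S3]{GJR}, and its semicontinuity is a form of the projection argument of \cite{GRW16,GRW}. Semicontinuity yields only sufficient conditions; our task is to compute how far the rank jumps in a limit. In \S\ref{sec:closure} we find the least rank of a limit point of $\ST(X)$ above $\omega$, and we characterize when $\ST(X)$ is closed, for $X\cap T$ equidimensional and dense. In \S\ref{sec:limits} we compute the rank of the limit of an individual sequence. The continuity criteria are deduced in \S\ref{sec:section}, and the two threefolds are constructed in \S\ref{sec:twins}.

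\section{Tropicalizations and ranks}\label{sec:rank}

\subsection{General notation}
We follow the notation of \cite{GRW}. The character lattice of $T$ is $M$, and that of $O(\sigma)$ is $M(\sigma)=M\cap\sigma^\perp$. The affine toric variety $Y_\sigma$ has a retraction $p_\sigma\colon Y_\sigma\to O(\sigma)$. Its tropicalization is a continuous retraction $\pi_\sigma$ from the open subset $\Nbar^\sigma=\bigsqcup_{\tau\prec\sigma}N_\R(\tau)$ of $\Nbar^\Delta$ onto $N_\R(\sigma)$. The map $\trop\colon X^\an\to\Nbar^\Delta$ is proper and closed, and its target is metrizable. Its fibers $X_\omega$ are affinoid. We write $X(\sigma)=X\cap O(\sigma)$.

Fix a complete algebraically closed extension $L/K$ with value group $\R$ and residue field $k$, and let $b\colon X_L^\an\to X^\an$ be the base change map. After choosing a splitting of the valuation of $L$, we regard the initial degeneration $\inn_\omega(X):=\inn_\omega(X_L)$ at $\omega\in N_\R(\sigma)$ as a subscheme of $O(\sigma)_k$. The number of its irreducible components, counted with multiplicity, is $\mT(\omega)$. We give $k$ the trivial valuation. Then $\Trop(\inn_\omega(X))$ is the local cone $\LC_\omega(\Trop(X(\sigma)))$ \cite[Proposition~10.15]{Gub}. By the Bieri--Groves theorem, its dimension $d(\omega)$ is the largest dimension of an irreducible component $C$ of $X(\sigma)$ with $\omega\in\Trop(C)$.

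The set $\ST(X)$ is the union of the Shilov boundaries of all $X_\omega$. We need the following facts, which concern one orbit at a time.

\begin{prop}[{\cite[4.4, 4.6, 4.7, 8.3, 8.5, 8.8]{GRW}}]\label{prop:GRW}\leavevmode
\begin{enumerate}
\item We have $b(\ST(X_L))=\ST(X)$. The set $\ST(X(\sigma))$ is the disjoint union of the sets $\ST(C)$, for $C$ an irreducible component of $X(\sigma)$, and these are closed in $O(\sigma)^\an$.
\item If $\omega\in N_\R(\sigma)$ has multiplicity one, there is a unique component $C$ of $X(\sigma)$ of dimension $d(\omega)$ with $\omega\in\Trop(C)$, and $C_\omega$ has a unique Shilov point $s_X(\omega)$. We have $s_X=b\circ s_{X_L}$, and the restriction of $s_X$ to each stratum is continuous.
\end{enumerate}
\end{prop}

\subsection{Polyhedra}\label{par:polyhedra}
Polyhedra have rational slopes, and polyhedral complexes are finite. We fix a Euclidean norm on each $N_\R(\tau)$; the distance to the empty set is $\infty$. Let $P\subset N_\R$ be a polyhedron with recession cone $\rho(P)$. Its closure $\overline P$ meets $N_\R(\sigma)$ if and only if $\rho(P)$ meets $\relint(\sigma)$, and then $\overline P\cap N_\R(\sigma)=\pi_\sigma(P)$. If $X\cap T$ is dense in $X$, then $\Trop(X)$ is the closure of $\Trop(X\cap T)$. See \cite[5.5, 5.6]{GRW}. The same statements hold in every orbit closure.

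We will use Hoffman's bound \cite{Hof} in the following form. Let $f$ be a linear map, and let $\omega_i$ be a sequence or a net in $P$ with $f(\omega_i)\to y$. Then there are $\eta_i\in P$ with $f(\eta_i)=y$ and $\|\eta_i-\omega_i\|\to0$.

\subsection{The rank of a point}
Characters $\chi_1,\dots,\chi_j$ of $T$ are \emph{independent at} $\xi\in T^\an$ if
\[\Big|\sum_I a_I\chi^I(\xi)\Big|=\max_I|a_I\chi^I(\xi)|\]
for all polynomials $\sum a_I\chi^I$ over $K$; that is, if they send $\xi$ to a Gauss point of $\Gm^{j,\an}$. This is algebraic independence in the graded residue field of $\mathscr H(\xi)$ over that of $K$; see \cite{Tem} and \cite[\S0]{Duc}. The usual properties of transcendence bases therefore hold. All maximal independent families have the same size, which we call the \emph{rank} $r(\xi)$, and any basis of $M$ contains such a family. The rank of a point of $Y_\Delta^\an$ is computed in the orbit containing it. On $Y_\sigma^\an$ we put $r_\sigma=r\circ p_\sigma$.

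In the rest of this section $g\colon T\to T'$ is a homomorphism of tori, with tropicalization $f$. For $\xi\in T_L^\an$ above $\eta\in N_\R$, let $Z(\xi)\subset T_k$ be the closure of the image of $\xi$ under the reduction map $\trop^{-1}(\eta)\to T_k$. If $\xi$ lies on a closed subscheme $U$, then $Z(\xi)\subset\inn_\eta(U)$. Over $L$, independence at $\xi$ is algebraic independence on $Z(\xi)$. Hence
\begin{equation}\label{eq:rank}
r(g(\xi))=\dim g(Z(\xi))=\dim f(\Trop(Z(\xi)))\qquad(\xi\in T_L^\an).
\end{equation}

\begin{lem}\label{lem:rank}\leavevmode
\begin{enumerate}
\item The function $r_\sigma$ is upper semicontinuous on $Y_\sigma^\an$, and $r_\sigma\geq r-\dim\sigma$ on $T^\an$.
\item A family is independent at $\xi\in T^\an$ if and only if it is independent at some point of $b^{-1}(\xi)$.
\item Let $U\subset T$ be closed of pure dimension $d$. Then $r\le d$ on $U^\an$, with equality exactly on $\ST(U)$.
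\item For such $U$ and $\xi\in\ST(U_L)$, we have $r(g(\xi))=r(g(b(\xi)))$.
\end{enumerate}
\end{lem}

\begin{proof}
Independence of a given family is a closed condition, and it is enough to test subsets of one basis of $M(\sigma)$. Extending this basis to a basis of $M$ gives the inequality in (1).

In (2), independence clearly descends. Conversely, suppose that the family sends $\xi$ to a Gauss point $\gamma$, and let $\gamma_L$ be the Gauss point over $L$ above $\gamma$. As in \cite[\S5]{GRW}, any point of the non-empty spectrum of $\mathscr H(\xi)\widehat\otimes_{\mathscr H(\gamma)}\mathscr H(\gamma_L)$ gives the required lift.

For (3), we may assume $K=L$ by (2) and Proposition~\ref{prop:GRW}(1). The canonical reduction of $U_\eta$ has pure dimension $d$ and is finite over $\inn_\eta(U)$, and the Shilov points are the preimages of its generic points \cite[\S2]{GRW}. Now use $r(\xi)=\dim Z(\xi)$.

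For (4), extend a family which is independent at $b(\xi)$ to a maximal one. This has $d$ members. The graded reduction of any character is algebraic over them at $b(\xi)$, hence also at $\xi$. Since $r(\xi)=d$, they are independent at $\xi$. So $\xi$ and $b(\xi)$ have the same independent families.
\end{proof}

By (3), if $C\subset T$ is irreducible, no point of $\ST(C)$ lies on a proper closed subvariety of $C$. Applying (3) to the components of $X(\sigma)$ also gives the following.

\begin{cor}\label{cor:max}
We have $r\le d(\omega)$ on $X_\omega$. If $\mT(\omega)=1$, then $s_X(\omega)$ is the only point of $X_\omega$ of rank $d(\omega)$.\qed
\end{cor}

\begin{lem}\label{lem:bounds}
Let $U\subset T$ be closed, let $\xi\in U_\eta$, and put $\Lambda=\LC_\eta(\Trop(U))$. Then
\[r(\xi)-\dim(\Lambda\cap\ker f)\ \le\ r(g(\xi))\ \le\ \dim f(\Lambda).\]
\end{lem}

\begin{proof}
By Lemma~\ref{lem:rank}(2), each inequality reduces to the case $K=L$. Then $\Trop(Z(\xi))\subset\Lambda$, and \eqref{eq:rank} gives the upper bound. A non-empty closed fiber of $Z(\xi)\to T'_k$ has dimension at least $r(\xi)-r(g(\xi))$, and its tropicalization lies in $\Lambda\cap\ker f$. This gives the lower bound.
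\end{proof}

\section{The closure of the tropical skeleton}\label{sec:closure}

In this section $X\cap T$ has pure dimension $d$ and is dense in $X$. We fix a polyhedral complex $\Sigma$ with support $\Trop(X\cap T)$.

\begin{prop}\label{prop:dense}
If $D$ is dense in $\Trop(X\cap T)$, then $\ST(X)\cap\trop^{-1}(D)$ is dense in $\ST(X)$.
\end{prop}

\begin{proof}
Let $V\subset X^\an$ be an open neighborhood of a Shilov point of $X_\omega$, where $\omega\in N_\R(\sigma)$. We may assume $Y_\Delta=Y_\sigma$. The compact set $X_\omega\setminus V$ does not contain the Shilov boundary, and $K[M(\sigma)]$ has dense image in the affinoid algebra of $X_\omega$. So there are $h\in K[M(\sigma)]$ and $c>0$ with $|h|<c$ on $X_\omega\setminus V$ and $\max_{X_\omega}|h|>c$. View $h$ as a function on $X$. The complement $\Omega$ of $\trop(\{|h|\ge c\}\setminus V)$ is an open neighborhood of $\omega$. Thus
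\[W=\{|h|>c\}\cap\trop^{-1}(\Omega)\]
is a non-empty open subset of $V$. Any fiber $X_\eta$ meeting $W$ has a Shilov point in $W$, namely one at which $|h|$ is maximal. It remains to show that $\trop(W)$ meets $D$.

Since $(X\cap T)^\an$ is dense in $X^\an$, the set $W$ contains a point $\zeta\in\ST(X\cap T)$. Let $U\subset T\times\Gm$ be the graph of $h$ over $(X\cap T)\setminus\{h=0\}$. As $r(\zeta)=d$, Lemma~\ref{lem:bounds} gives a polyhedron in $\Trop(U)$ through $(\trop(\zeta),-\log|h(\zeta)|)$ whose projection to $N_\R$ has dimension $d$. All nearby points of $\Trop(U)$ project into $\trop(W)$. So $\trop(W)$ contains a $d$-dimensional polyhedron, and therefore meets $D$.
\end{proof}

\subsection{A toric modification}\label{par:modification}
As in the theory of tropical compactifications \cite{Tev}, we choose a rational subdivision $\Delta'$ of $\Delta$ such that $\sigma'\subset\rho(P)$ whenever $\sigma'\in\Delta'$, $P\in\Sigma$ and $\relint(\sigma')$ meets $\rho(P)$. For instance, cut $\Delta$ by the hyperplanes defining the cones $\rho(P)$. Let $X'$ be the closure of $X\cap T$ in $Y_{\Delta'}$, and let $q\colon X'\to X$ be the induced proper morphism. It maps $X'(\sigma')$ to $X(\sigma)$, where $\relint(\sigma')\subset\relint(\sigma)$, by a homomorphism of tori. By \S\ref{par:polyhedra},
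\begin{equation}\label{eq:strata}
\Trop(X'(\sigma'))=\bigcup_{P\in\Sigma,\ \sigma'\subset\rho(P)}\pi_{\sigma'}(P).
\end{equation}

\begin{lem}\label{lem:modification}
Each non-empty $X'(\sigma')$ has pure dimension $d-\dim\sigma'$. The closure of $\ST(X\cap T)$ in $X'^{\,\an}$ is $\ST(X')$, and $\overline{\ST(X)}=q(\ST(X'))$.
\end{lem}

\begin{proof}
By \eqref{eq:strata}, $\dim X'(\sigma')\le d-\dim\sigma'$. By Lemma~\ref{lem:rank}(1), a point of $O(\sigma')^\an$ in the closure of $\ST(X\cap T)$ has rank at least $d-\dim\sigma'$. So it lies in $\ST(C)$ for a component $C$ of $X'(\sigma')$ of that dimension (compare \cite[Corollary~7.7]{GRW}). Conversely, every point of $\ST(X')$ is in the closure by Proposition~\ref{prop:dense}. This proves the first two claims. The last follows from Proposition~\ref{prop:dense} for $X$, since $q$ is continuous and closed.
\end{proof}

\begin{defn}
For $\omega\in\Trop(X(\sigma))$, put
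\[e(\omega)=\max\{\dim(P\cap\pi_\sigma^{-1}(\omega))\mid P\in\Sigma,\ \omega\in\overline P\}.\]
\end{defn}

Translation by a large multiple of a vector in $\rho(P)\cap\relint(\sigma)$ moves any bounded part of $P\cap\pi_\sigma^{-1}(\omega)$ into a given neighborhood of $\omega$. So $e(\omega)$ is the dimension of $\Trop(X\cap T)\cap\pi_\sigma^{-1}(\omega)$ in all small neighborhoods of $\omega$, and it does not depend on $\Sigma$.

\begin{thm}\label{thm:min}
For every $\omega\in\Trop(X)$, the least rank of a point of $\overline{\ST(X)}\cap X_\omega$ is $d-e(\omega)$.
\end{thm}

\begin{proof}
Let $\omega\in N_\R(\sigma)$. Any point of $\overline{\ST(X)}\cap X_\omega$ is $q(\xi')$ for some $\xi'\in\ST(X'(\sigma'))$ with $\relint(\sigma')\subset\relint(\sigma)$. By \eqref{eq:strata}, the fiber of $\Trop(X'(\sigma'))\to N_\R(\sigma)$ over $\omega$ is the union of the sets $\pi_{\sigma'}(P\cap\pi_\sigma^{-1}(\omega))$ with $\sigma'\subset\rho(P)$. If such a set is non-empty, then $\omega\in\overline P$, so it has dimension at most $e(\omega)-\dim\sigma'$. Lemma~\ref{lem:bounds} gives
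\[r(q(\xi'))\ge(d-\dim\sigma')-(e(\omega)-\dim\sigma')=d-e(\omega).\]

Now choose $P$ realizing $e(\omega)$. Replacing it by its smallest face containing $P\cap\pi_\sigma^{-1}(\omega)$, we may assume that some $\eta\in\relint(P)$ lies over $\omega$. Choose $v\in\rho(P)\cap\relint(\sigma)$ and $\sigma'\in\Delta'$ with $v\in\relint(\sigma')$. Then $\eta'=\pi_{\sigma'}(\eta)$ lies in $\Trop(X'(\sigma'))$. Let $\xi'$ be a Shilov point of $X'_{\eta'}$.

Consider any $P'\in\Sigma$ with $\sigma'\subset\rho(P')$ and $\eta'\in\pi_{\sigma'}(P')$. Since $\eta\in P'+\langle\sigma'\rangle$, we have $\eta+nv\in P'$ for large $n$. This point lies in $\relint(P)$, so $P\subset P'$. Thus $\pi_\sigma|_{P'}$ has a fiber of dimension at least $e(\omega)$, and $\dim\pi_\sigma(P')\le d-e(\omega)$. By \eqref{eq:strata} and Lemma~\ref{lem:bounds}, $r(q(\xi'))\le d-e(\omega)$.
\end{proof}

A sufficient condition for $\ST(X)$ to be closed is given in \cite[Theorem~6.3]{GRW}. Here is the exact one.

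\begin{cor}\label{cor:closed}
The set $\ST(X)$ is closed if and only if, for each irreducible component $C$ of each $X'(\sigma')$,
\begin{enumerate}
\item the closure $W$ of $q(C)$ in the orbit $O(\sigma)$ containing it is an irreducible component of $X(\sigma)$, and
\item every polyhedron of dimension $\dim C$ in $\Trop(C)$ has image of dimension $\dim W$ in $N_\R(\sigma)$.
\end{enumerate}
If all $X(\sigma)$ are equidimensional, this is equivalent to $d(\omega)+e(\omega)=d$ for all $\omega$.
\end{cor}

\begin{proof}
By Lemma~\ref{lem:modification}, closedness means that $q(\xi')\in\ST(X)$ for all $C$ and all $\xi'\in\ST(C)$. The point $q(\xi')$ lies over the generic point of $W$. So it belongs to $\ST(X)$ exactly when (1) holds and its rank is $\dim W$. If (2) holds, the fibers of $\Trop(C)\to N_\R(\sigma)$ have dimension at most $\dim C-\dim W$, and the rank is $\dim W$ by Lemma~\ref{lem:bounds}. If (2) fails for some polyhedron, the same lemma shows that the rank is smaller for $\xi'$ above a general point of that polyhedron. The last claim follows from Theorem~\ref{thm:min} and Lemma~\ref{lem:rank}(3).
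\end{proof}

\section{Limit points along sheets}\label{sec:limits}

Now $X$ is an arbitrary closed subscheme of $Y_\Delta$, and $Q\subset N_\R(\tau)$ is a polyhedron.

\begin{lem}\label{lem:lipschitz}
Let $s\colon\relint(Q)\to\ST(X)$ be a continuous section of $\trop$. Then $s$ extends to a continuous section $Q\to\ST(C)$ for some irreducible component $C$ of $X(\tau)$. For every regular function $h$ on $O(\tau)$, the function $\eta\mapsto\log|h(s(\eta))|$ is Lipschitz on $Q$ or identically $-\infty$.
\end{lem}

\begin{proof}
The image of $s$ is connected, so it lies in one $\ST(C)$. Let $d=\dim C$ and suppose that $h$ does not vanish identically on $C$. Fix a basis of $M(\tau)$. For each $d$-tuple $\chi$ of basis characters which is algebraically independent on $C$, choose a non-trivial polynomial relation $\sum_j a_j(\chi)h^j=0$ on $C$.

At any $\xi\in\ST(C)$ one of these tuples is independent, and $h(\xi)\neq0$. Two non-zero terms of its relation have the same absolute value at $\xi$, and $|a_j(\chi)(\xi)|$ is the absolute value of a monomial of $a_j$. Hence $\log|h(\xi)|$ is the value at $\trop(\xi)$ of one of finitely many affine functions, which do not depend on $\xi$. A continuous function on a convex set which agrees at each point with one of finitely many affine functions is Lipschitz, as one sees by restricting to segments.

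All functions $|h\circ s|$ therefore extend continuously to $Q$. Their values define multiplicative seminorms, which lie in the closed set $\ST(C)$.
\end{proof}

\begin{defn}
A \emph{sheet} over $Q$ is a map $s=b\circ s_L\colon Q\to\ST(X)$, where $s_L\colon Q\to\ST(X_L)$ is a continuous section of $\trop$.
\end{defn}

\begin{thm}\label{thm:limit}
Let $s$ be a sheet over $Q$, and let $\omega_i\in Q$ converge to $\omega\in N_\R(\sigma)$. For an integer $j$, put
\[Q_j=\{\eta\in Q\mid r_\sigma(s(\eta))\ge j\}.\]
Then all accumulation points of the sequence $s(\omega_i)$ have rank at least $j$ if and only if $\dist(\omega_i,Q_j)\to0$.
\end{thm}

\begin{proof}
Passing to the closure of $O(\tau)$, we may assume $\tau=0$. The image of $s_L$ lies in $\ST(C_L)$ for a component $C$ of $X\cap T$, say of dimension $d$. We may replace $X$ by the closure of $C$, so that \S\ref{sec:closure} applies.

If $\eta_i\in Q$ and $\|\eta_i-\omega_i\|\to0$, then Lemma~\ref{lem:lipschitz} gives
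\begin{equation}\label{eq:close}
|h(s_L(\eta_i))|=(1+o(1))\,|h(s_L(\omega_i))|\qquad\text{for each }h\in L[M].
\end{equation}
So $s_L(\eta_i)$ and $s_L(\omega_i)$ have the same limits along subnets, in any toric variety with dense torus $T_L$. If $\dist(\omega_i,Q_j)\to0$, we can take $\eta_i\in Q_j$, and semicontinuity of $r_\sigma$ shows that all accumulation points have rank at least $j$.

Conversely, suppose that they all have rank at least $j$, but that $\dist(\omega_i,Q_j)$ is bounded away from zero along a subsequence. Let $q\colon X'\to X$ be as in \S\ref{par:modification}. Since $\trop\circ q$ is proper, we may pass to a subnet of this subsequence along which $s_L(\omega_i)$ converges in $(X'_L)^\an$. By Lemma~\ref{lem:modification}, the limit $\xi'$ lies in $\ST(X'_L(\sigma'))$ for some $\sigma'\subset\sigma$, and $r(\xi')=d-\dim\sigma'$. The point $q(b(\xi'))$ is an accumulation point of $s(\omega_i)$, so $r(q(\xi'))\ge j$ by Lemma~\ref{lem:rank}(4).

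Put $\eta'=\trop(\xi')=\lim\pi_{\sigma'}(\omega_i)$. Hoffman's bound gives $\eta_i\in Q$ with
\[\pi_{\sigma'}(\eta_i)=\eta'\quad\text{and}\quad\|\eta_i-\omega_i\|\to0.\]
The points $\zeta_i=p_{\sigma'}(s_L(\eta_i))$ all lie in the fiber of $O(\sigma')_L^\an$ over $\eta'$, and they converge to $\xi'$ by \eqref{eq:close}. The points of this fiber which reduce into the closed set $Z(\xi')$ form an open set. Hence $Z(\zeta_i)\subset Z(\xi')$ eventually. On the other hand, Lemma~\ref{lem:rank}(1) gives
\[\dim Z(\zeta_i)\ge d-\dim\sigma'=\dim Z(\xi').\]
Both sets are irreducible, so eventually they are equal. Projecting to $O(\sigma)$ and using \eqref{eq:rank} and Lemma~\ref{lem:rank}(4), we get
\[r_\sigma(s(\eta_i))=r_\sigma(s_L(\eta_i))=r(q(\xi'))\ge j.\]
Thus $\eta_i\in Q_j$ eventually, which contradicts the choice of the subsequence.
\end{proof}

\begin{rem}
If $X(\sigma)$ has pure dimension $j$, Theorem~\ref{thm:limit} says exactly when the accumulation points belong to $\ST(X)$. It is thus a necessary and sufficient form of \cite[Theorem~6.1]{GRW} for sequences in a sheet, whatever the multiplicities are. The piecewise linear structure of skeletons \cite{Duc}, \cite[Main Theorem]{DHLY} implies that finitely many sheets cover $\ST(X)$; we will not need this.
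\end{rem}

\section{Continuity of the section}\label{sec:section}

\subsection{Gr\"obner cells}
Let $X\subset Y_\Delta$ be a closed subscheme. For each $\tau\in\Delta$, choose a polyhedral complex $\Sigma_\tau$ with support $\Trop(X(\tau))$ such that $\inn_\eta(X)$ is constant on the relative interior of each cell $F$, and call this scheme $\inn_F(X)$. A Gr\"obner complex has this property; moreover $\inn_w(\inn_\eta(X))=\inn_{\eta+tw}(X)$ for small $t>0$. See \cite[\S\S2.4--2.6]{MS} or \cite[\S10]{Gub}.

Let $Q\in\Sigma_\tau$ have \emph{multiplicity one}, meaning that $\inn_Q(X)$ is irreducible and generically reduced. By Proposition~\ref{prop:GRW}(2) and Lemma~\ref{lem:lipschitz}, the restriction of $s_X$ to $\relint(Q)$ extends to a sheet $s_Q=b\circ s_{Q,L}$ over $Q$. The faces of $Q$ may have any multiplicity. For a face $F$, write $\LC_F(Q)$ for the local cone of $Q$ at any point of $\relint(F)$.

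\begin{lem}\label{lem:component}
There is a unique irreducible component $Z_{F,Q}$ of $\inn_F(X)$ of dimension $\dim\inn_Q(X)$ whose tropicalization contains $\LC_F(Q)$. For $\eta\in\relint(F)$ and $\tau\prec\sigma$ we have
\[r_\sigma(s_Q(\eta))=\dim p_\sigma(Z_{F,Q}).\]
\end{lem}

\begin{proof}
Put $d=\dim\inn_Q(X)$ and $Z=Z(s_{Q,L}(\eta))\subset\inn_F(X)$. By Lemma~\ref{lem:lipschitz}, all points in the image of $s_{Q,L}$ have rank $d$, so $\dim Z=d$.

Let $w\in\LC_F(Q)$, and let $\tilde h\ne0$ be a Laurent polynomial vanishing on $Z$. Lift it termwise to a Laurent polynomial $h$ over $L$ whose terms have absolute value one above $\eta$. Then $|h(s_{Q,L}(\eta))|<1$. By continuity, for small $t>0$ the value of $|h|$ at $s_{Q,L}(\eta+tw)$ is less than that of every term of $h$. The largest absolute value of a term is therefore attained twice, so $\inn_w(\tilde h)$ is not a monomial. This shows $w\in\Trop(Z)$.

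Now take $w\in\relint(\LC_F(Q))$. Then $\inn_w(\inn_F(X))=\inn_Q(X)$, so Proposition~\ref{prop:GRW}(2) applies to the $k$-scheme $\inn_F(X)$ at $w$. The components whose tropicalization contains $w$ have dimension at most $d$, and exactly one has dimension $d$. This one must be $Z$, which proves the first claim. The second follows from \eqref{eq:rank} and Lemma~\ref{lem:rank}(4).
\end{proof}

\begin{thm}\label{thm:main}
Let $X\subset Y_\Delta$ be a closed subscheme, and let $\omega\in\Trop(X(\sigma))$ have multiplicity one. Let $Q$ range over the cells of multiplicity one in the complexes $\Sigma_\tau$ with $\tau\prec\sigma$. Call a face $F$ of $Q$ \emph{full} if $\dim p_\sigma(Z_{F,Q})\ge d(\omega)$.
\begin{enumerate}
\item Let $\omega_i\in\relint(Q)$ converge to $\omega$. Then $s_X(\omega_i)\to s_X(\omega)$ if and only if the distance from $\omega_i$ to the union of the full faces of $Q$ tends to zero.
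\item The section $s_X$ is continuous at $\omega$ if and only if, for every $Q$, each face $F$ with $\omega\in\relint(\overline F\cap N_\R(\sigma))$ is full.
\end{enumerate}
\end{thm}

\begin{proof}
Consider the set $Q_{d(\omega)}$ of Theorem~\ref{thm:limit} for the sheet $s_Q$. By Lemma~\ref{lem:component} it is the union of the relative interiors of the full faces. It is closed by Lemma~\ref{lem:rank}(1). So it is the union of the full faces, and faces of full faces are full. Since $\trop$ is proper, the points $s_X(\omega_i)$ stay in a compact set and accumulate only in $X_\omega$. By Corollary~\ref{cor:max}, they converge to $s_X(\omega)$ exactly when all accumulation points have rank at least $d(\omega)$. Now (1) is Theorem~\ref{thm:limit}.

Assume the condition in (2). A sequence of multiplicity-one points converging to $\omega$ splits, up to finitely many terms, into finitely many sequences as in (1). For one of these, Hoffman's bound gives $\eta_i\in Q\cap\pi_\sigma^{-1}(\omega)$ with $\|\eta_i-\omega_i\|\to0$. Then $\eta_i\to\omega$. If $\relint(F)$ contains infinitely many $\eta_i$, then $\omega\in\overline F$ and
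\[\omega\in\pi_\sigma(\relint(F))=\relint(\overline F\cap N_\R(\sigma)),\]
so $F$ is full. Hence $s_X(\omega_i)\to s_X(\omega)$ by (1).

Conversely, let $s_X$ be continuous at $\omega$, and let $F$ be a face of $Q$ as in (2). Choose $\eta\in\relint(F)$ over $\omega$ and $v\in\rho(F)\cap\relint(\pi_\tau(\sigma))$, so that $\eta+nv\to\omega$. Apply (1) to points of $\relint(Q)$ within $1/n$ of $\eta+nv$. We find a full face $F'$ such that $\dist(\eta+nv,F')\to0$ along a subsequence. Let $\lambda$ be an affine function which is non-negative on $Q$ and vanishes there exactly on $F'$. As $v\in\rho(Q)$, we have $0\le\lambda(\eta)\le\lambda(\eta+nv)$ for all $n$. Thus $\lambda(\eta)=0$. So $F\subset F'$, and $F$ is full.
\end{proof}

\begin{eg}
Let $X=\{(x_1-1)x_2+x_3=0\}\subset\A^3$ and $\omega=(0,\infty,\infty)$, as in \cite[Example~4.9]{GRW}. Take $Q=\{w_1=0,\ w_3\ge w_2\}$. Then $Z_{Q,Q}=\{x_1=1\}$, so $Q$ is not full, while its boundary line is. A sequence in $Q$ tending to $\omega$ therefore lifts to one converging to $s_X(\omega)$ if and only if $w_3-w_2\to0$. This accounts for the three paths $(0,t,t)$, $(0,t,2t)$ and $(0,t,t+1/t)$ considered in \cite[4.9, 6.2]{GRW}.
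\end{eg}

\subsection{Tropical criteria}
In the next two results, continuity depends only on $\Trop(X)$ and $\mT$.

\begin{thm}\label{thm:dimension}
Suppose that $X\cap T$ has pure dimension $d$ and is dense in $X$, and let $\mT(\omega)=1$. Then $d(\omega)+e(\omega)\ge d$. If equality holds, $s_X$ is continuous at $\omega$. The converse holds if the points of multiplicity one are dense in a neighborhood of $\omega$ in $\Trop(X)$.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:min} and Corollary~\ref{cor:max}, we have $d-e(\omega)\le d(\omega)$, with equality if and only if $\overline{\ST(X)}\cap X_\omega=\{s_X(\omega)\}$. In that case $s_X$ is continuous at $\omega$, because $\trop$ is proper.

Conversely, suppose that $s_X$ is continuous at $\omega$ and that the points of multiplicity one are dense in an open neighborhood $\Omega$. Let $D$ be the set of points of $\Trop(X\cap T)$ which have multiplicity one or lie outside $\Omega$. By Proposition~\ref{prop:dense}, any $\xi\in\overline{\ST(X)}\cap X_\omega$ is the limit of a net of Shilov points $\xi_i$ above points $\eta_i\in D\cap\Omega$. Since $r(\xi_i)=d$, we have $\xi_i=s_X(\eta_i)$. As $\eta_i\to\omega$, it follows that $\xi=s_X(\omega)$.
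\end{proof}

\begin{eg}\label{eg:ray}
Let $X\subset\Gm^2\times\A^2$ be given by $x_1^2+(y_1-1)x_1x_2+y_2x_2^2=0$. It is the union of $X\cap T$ and the closed orbit $\Gm^2\times\{0\}$. With $z=x_1/x_2$, the equation on $T$ reads $z+y_2/z+y_1-1=0$, so all multiplicities are one. For $\omega=(w_1,w_2)$ in the closed stratum we have $d(\omega)=2$. The slice over $\omega$ consists of the pairs $(t_1,t_2)$ for which $t=t_1-t_2$ makes $\min(t,w_2-t,w_1,0)$ occur twice. Thus $e(\omega)=2$ on the open ray $\{w_1=0,\ w_2>0\}$, and $e(\omega)=1$ elsewhere in this stratum. So $s_X$ is discontinuous exactly on the open ray.

In particular $s_X$ is continuous at the endpoint of the ray. This point is in the closure of the maximal cell $\{w_1=0,\ 0\le t\le w_2\}$, whose projection has dimension one, so \cite[Theorem~8.12]{GRW} does not apply to it.
\end{eg}

\begin{cor}\label{cor:surfaces}
Let $X$ be arbitrary, and let $\omega\in N_\R(\sigma)$ satisfy $\mT(\omega)=1$ and $d(\omega)\le1$. Then $s_X$ is continuous at $\omega$ if and only if
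\[\dim\pi_\sigma(\LC_\eta(\Trop(X)))\ge d(\omega)\]
for all points $\eta$ of multiplicity one near $\omega$, the local cone being taken in the stratum of $\eta$. In particular, if $\dim X\le2$ and $X\cap T$ is dense in $X$, then $\Trop(X)$ and $\mT$ determine the points of continuity of $s_X$.
\end{cor}

\begin{proof}
For $\eta\in\relint(Q)$ the left side is $\dim p_\sigma(Z_{Q,Q})$. So the condition says that each cell $Q$ of multiplicity one with $\omega\in\overline Q$ is a full face of itself. This is sufficient by Theorem~\ref{thm:main}(1). If it fails for $Q$, then $\dim p_\sigma(Z_{Q,Q})=0$, so $\pi_\sigma(Q)=\{\omega\}$, and $F=Q$ violates Theorem~\ref{thm:main}(2). Under the last hypothesis $d(\omega)\le1$ outside $N_\R$, and $s_X$ is always continuous at points of $N_\R$.
\end{proof}

\section{Two threefolds with the same tropicalization}\label{sec:twins}

In this section $K=\C$ with the trivial valuation.

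\begin{thm}\label{thm:twins}
There are closed subvarieties $X^+,X^-\subset\Gm^3\times\A^6$, irreducible of dimension three and meeting the dense torus, such that $\Trop(X^+)=\Trop(X^-)$ and the two functions $\mT$ agree, while $s_{X^+}$ is continuous and $s_{X^-}$ is not.
\end{thm}

We perturb one reducible polynomial in two ways. The perturbations are visible only along one line of the tropicalization, where they group the factors differently. We then use a finite monomial map to raise the multiplicity at those boundary points where both sections would be discontinuous.

\subsection{Two hypersurfaces}
Let $B=\{u_1+u_2=1\}\subset\Gm^3$, with coordinates $u_1,u_2,y$, and let $x_1,x_2$ be coordinates on $\A^2$. Put
\[z=x_1/x_2,\qquad\theta=z+z^{-1},\qquad a=y-1,\qquad c=yu_1u_2,\qquad G=\theta a+u_1^3,\]
\[f^+=(aG+c)\,G,\qquad f^-=a\,(G^2+c).\]
Let $V^\pm\subset B\times\A^2$ be defined by the regular function $x_1^2x_2^2(f^\pm+x_2)$. This function restricts to $a^3x_2^4$ on $x_1=0$ and to $a^3x_1^4$ on $x_2=0$. So $V^\pm$ contains $B\times\{0\}$ and has no component in $x_1x_2=0$. In $H=B\times\Gm^2$ it is the graph $x_2=-f^\pm(u_1,u_2,y,z)$. Hence $V^\pm$ is an integral threefold. On the two orbits where exactly one $x_i$ vanishes, $V^+$ and $V^-$ coincide and have no point of multiplicity one.

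Write $w=(w_1,w_2,w_y,t_1,t_2)$ for points of $\Trop(H)$, and let $\ell$ be the line of points $(0,0,0,t,t)$. Each $\inn_w(H)$ is integral. It is therefore the canonical reduction of $(H_L)_w$ \cite[Proposition~3.18]{BPR}, and the supremum norm of $(H_L)_w$ is multiplicative. Let $\nu$ be the corresponding valuation; it is monomial in $y,x_1,x_2$. By the \emph{initial form} of a function on $H$ we mean its reduction after scaling to norm one. By multiplicativity, $\inn_w(V^\pm)$ is cut out in $\inn_w(H)$ by the initial form of $f^\pm+x_2$.

\begin{lem}\label{lem:twins}
For $w\notin\ell$, both $f^\pm+x_2$ have the same initial form as $aG^2+x_2$. For $w\in\ell$, the schemes $\inn_w(V^\pm)$ are empty if $t<0$ and integral if $t=0$. If $t>0$ they are reduced, and their components are given by the two displayed factors of $f^\pm$.
\end{lem}

\begin{proof}
We have $\nu(a)=\min(0,w_y)$ and $\nu(G)=\min(\nu(a)-|t_1-t_2|,\,3w_1)$. On the tropical line, either $w_1,w_2\ge0$ or $w_1=w_2<0$. In these two cases we get respectively
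\[\nu(c)-\nu(aG)\ge w_1+w_2+|w_y|+|t_1-t_2|\qquad\text{and}\qquad\nu(c)-\nu(aG)\ge-w_1.\]
So $\nu(c)>\nu(aG)\ge\nu(G^2)$ for $w\notin\ell$. Therefore $\nu(f^\pm-aG^2)>\nu(aG^2)$. Also $\nu(aG^2)\ge\nu(aG^2+x_2)$, since the two summands have different degrees in $x_1,x_2$. This proves the first claim.

On $\ell$ the initial form is $x_2$, $f^\pm+x_2$ or $f^\pm$, according as $t<0$, $t=0$ or $t>0$. It remains to see that $G$, $aG+c$ and $G^2+c$ are irreducible. View them as polynomials in $a$ over the factorial ring $k[u_1^{\pm1},(1-u_1)^{-1},z^{\pm1}]$. The first is $\theta a+u_1^3$, and the others are
\[\theta a^2+(u_1^3+u_1u_2)a+u_1u_2,\qquad\theta^2a^2+(2\theta u_1^3+u_1u_2)a+u_1^6+u_1u_2.\]
All three are primitive, being non-zero modulo each prime factor of $\theta$. The discriminants of the quadratics are
\[(u_1^3+u_1u_2)^2-4\theta u_1u_2,\qquad u_1u_2\,(u_1u_2+4\theta u_1^3-4\theta^2).\]
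Both vanish to order one along $u_1=0$, so they are not squares.
\end{proof}

\subsection{The embedding}
Define $\psi\colon\Gm^3\times\A^2\to\Gm^3\times\A^6$ by
\[\psi(u_1,u_2,y;x_1,x_2)=(u_1^2,u_2^2,y;\ x_1,u_1x_1,u_2x_1,\ x_2,u_1x_2,u_2x_2).\]
This map is finite. Let $X^\pm=\psi(V^\pm)$ with the reduced structure, and let $O(\sigma)=\Gm^3\times\{0\}$ be the closed orbit of the target. Over the complement of $O(\sigma)$ the map $\psi$ is a closed immersion, and it embeds each orbit as a subtorus of an orbit. There it identifies the tropicalizations and initial degenerations of $V^\pm$ and $X^\pm$.

The image $B'$ of $B\times\{0\}$ is the product of $\Gm$ with the conic
\[1+U_1^2+U_2^2=2(U_1+U_2+U_1U_2).\]
Since $B'\times\{0\}\subset X^\pm\subset B'\times\A^6$, we have $X^\pm(\sigma)=B'$ as schemes. The initial forms of the conic along its three rays are squares. So the points of multiplicity one in $N_\R(\sigma)$ are the points $\omega=(0,0,w_y)$, and they have $d(\omega)=2$.

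\begin{proof}[Proof of Theorem~\ref{thm:twins}]
By Lemma~\ref{lem:twins} and the description of the boundary strata, $X^+$ and $X^-$ have the same tropicalization and the same multiplicities.

For $X^+$ we need only check continuity at $\omega=(0,0,w_y)$. Let $Q$ and $F$ be as in Theorem~\ref{thm:main}(2). The condition is automatic for $Q\subset N_\R(\sigma)$, and the intermediate strata have no cells of multiplicity one. So let $Q\subset N_\R$. Then $\relint(F)$ contains a point $w=(0,0,w_y,t_1,t_2)$ with $t_2>0$. At $w$ we have $\inn_w(H)=H_k$ and $\nu(f^+)\le0<\nu(x_2)$, so $\inn_F(X^+)$ is defined by the initial form of $f^+$. There are three cases.
\begin{enumerate}
\item If $w_y\ne0$, the initial form of $a$ is a unit. That of $G$ is a Laurent polynomial in $z$ whose non-zero coefficients are units on $B_k$. Hence every component of $\inn_F(X^+)$ dominates $B_k$.
\item If $w_y=0$ and $t_1=t_2$, the components are $\{G=0\}$ and $\{aG+c=0\}$. Both dominate $B_k$.
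\item If $w_y=0$ and $t_1\ne t_2$, then $\inn_F(X^+)=\{a^3=0\}$. No initial degeneration of this scheme has multiplicity one, so $F$ cannot be a face of $Q$.
\end{enumerate}
As $B\to B'$ is finite, $\dim p_\sigma(Z_{F,Q})=2$ in all cases that occur. So $s_{X^+}$ is continuous.

For $X^-$, consider $w^{(n)}=(-1/n,-1/n,0,n,n)$, which converges to the point $\omega=0$ of $N_\R(\sigma)$. The initial form at $w^{(n)}$ is $au_1^6$, so $w^{(n)}$ has multiplicity one. At every point above $w^{(n)}$ we have $|\theta a|\le1$ and $|u_1|=|u_2|=\exp(1/n)$, so $|G^2+c|=\exp(6/n)$. The equation $a(G^2+c)=-x_2$ then gives $|y-1|=\exp(-n-6/n)\to0$. But $y-1$ does not vanish at $s_{X^-}(\omega)$, which lies over the generic point of $B'$. So $s_{X^-}$ is not continuous at $\omega$.
\end{proof}

\end{document}
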